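# Simply connected contact five-manifolds as links at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Geiges' theorem that every almost contact structure on a closed simply connected 5-manifold is homotopic to a contact structure. All the required contact manifolds are obtained by intersecting one explicit family of affine threefolds with a large sphere. The proof uses no contact surgery, connected sum, open book or h-principle.

## 1. Introduction

Manifolds are smooth, homology is integral, and contact structures are cooriented. An *almost contact structure* on a 5-manifold $M$ is a reduction of the structure group of $TM$ to $U(2)\times 1$. It determines an orientation and a class $c_1\in H^2(M)$ that reduces to $w_2(M)$. When $M$ is simply connected, we identify $H^2(M)$ with $\operatorname{Hom}(H_2(M),\mathbb Z)$.

**Theorem 1 (Geiges [G1]).** *Every almost contact structure on a closed simply connected 5-manifold is homotopic to a contact structure.*

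### Previous proofs

Geiges combined Barden's classification of simply connected 5-manifolds [Ba] with the contact surgery of Eliashberg and Weinstein [El, We]; see also [G2, Chapter 8]. Van Koert [vK] and Ding–Geiges–van Koert [DGK, §7] gave proofs by constructing open books on Barden's prime manifolds.

Casals–Pancholi–Presas [CPP] and Etnyre [Et] removed the hypothesis of simple connectivity, and Borman–Eliashberg–Murphy [BEM] proved existence in all dimensions. Bowden–Crowley–Stipsicz [BCS] derived a bordism criterion for Stein fillability from Eliashberg's h-principle. These more general results have much longer proofs.

The shortest route to Theorem 1 that I know in the literature has four ingredients:

1. Barden's classification, and the classification of almost contact structures by $c_1$.
2. Two families of Brieskorn manifolds for the prime summands with torsion, identified by Randell's algorithm ([Ra]; see [vK, §4]).
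3. A separate construction realizing every admissible Chern class on the two $S^3$-bundles over $S^2$.
4. The contact connected sum theorem [Me, We].

### What is new

We keep ingredient 1, which is purely topological, and replace ingredients 2–4 by a single explicit construction. Given integers $r,n,m\ge 0$ and $k_1,\dots,k_n\ge1$, put

$$q(x)=\prod_{l=1}^r(x+l),\qquad p(x)=\prod_{j=1}^n(x-j)^{k_j}.$$

Let $X\subset\mathbb C^6$, with coordinates $(x,y,z,u,v,w)$, be defined by

$$q(x)\,u=z(z-1),\tag{1}$$

$$u^m w=z^m v,\qquad (z-1)^m w=q(x)^m v,\tag{2}$$

$$p(x)\,y+z^2=w^3-w.\tag{3}$$

Empty products and zeroth powers equal $1$.

**Theorem 2.** *The variety $X$ is a smooth threefold. Its intersection $N$ with a sufficiently large sphere with generic centre is a closed simply connected 5-manifold, and the complex tangencies of $N$ form a contact structure $\xi$. There is an isomorphism*

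$$H_2(N)\cong\mathbb Z^r\oplus\bigoplus_{j=1}^n(\mathbb Z/k_j)^2$$

*under which $c_1(\xi)$ takes the value $m$ on each standard generator of $\mathbb Z^r$.*

Equation (1) produces the rank, (2) the Chern class, and (3) the torsion. Theorem 1 follows because these are all the invariants that can occur (§4).

The contact geometry in the proof reduces to the observation that the standard symplectic form is positive on complex lines. Nothing is glued, and there are no separate cases for spin and non-spin manifolds or for particular primes. Apart from ingredient 1, we use only textbook algebraic topology and Morse theory.

The proof also gives a refinement which, to my knowledge, is new: *the contact manifold in Theorem 1 can always be chosen to be the link at infinity of a smooth affine algebraic threefold.*

**Sources of the ideas.** The equations are modelled on the Danielewski surfaces $x^ky=z(z-1)$. Danielewski and Fieseler showed that their homology at infinity detects $k$, although their homotopy type does not [Fi; AØ, §3.4]. Higher-dimensional analogues appear in [Du]. Equation (3) is an affine modification in the sense of Kaliman–Zaidenberg [KZ], and removing the exceptional divisor, as in Step 2 below, is a standard way to study such varieties. For $k=1$, the cycles in Step 4 are the usual vanishing cycles of the $A_2$ singularity.

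## 2. The topology of $X$

### Step 1. Smoothness and the fibres of $x$

Let $S\subset\mathbb C^3$ be the surface (1). The derivatives of $q(x)u-z(z-1)$ with respect to $u$ and $z$ are $q(x)$ and $1-2z$. They have no common zero on $S$, since $q(x)=0$ forces $z\in\{0,1\}$. So $S$ is a regular level set and $x\colon S\to\mathbb C$ is a submersion.

By (1), the vectors

$$\sigma=(z^m,\;u^m),\qquad \tau=(q(x)^m,\;(z-1)^m)$$

are linearly dependent at each point of $S$. They are never both zero, so they span a complex line bundle $L\subset S\times\mathbb C^2$. Equations (2) say precisely that $(w,v)$ lies in $L$. Where $q(x)\neq0$, equations (1) and (2) just determine $u$ and $v$, so $(x,z,w)$ are coordinates on that part of $L$.

Now $X$ is the hypersurface (3) in $L\times\mathbb C$. Where $p(x)\ne0$, equation (3) just determines $y$. Where $p(x)=0$, we have $q(x)\neq 0$, and $(z,w)$ lies on the smooth cubic

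$$\Gamma=\{z^2=w^3-w\}\subset\mathbb C^2,$$

which is a once-punctured torus. At such points the derivatives of (3) with respect to $z$ and $w$ do not both vanish. Hence $X$ is a regular level set in $L\times\mathbb C$, and $x\colon X\to\mathbb C$ is a submersion.

Let $Z\subset\mathbb C$ be the zero set of $pq$, and put $E=x^{-1}(Z)$ and $U=X\setminus E$. The description above shows the following.

- The coordinates $(x,z,w)$ identify $U$ with $(\mathbb C\setminus Z)\times\mathbb C^2$.
- The fibre over a zero $j$ of $p$ is $E_j=\Gamma\times\mathbb C$, with $y$ the coordinate on the second factor.
- The fibre over a zero $-l$ of $q$ has two components: $A_l$, where $z=0$, and $B_l$, where $z=1$. Each is a line bundle over the $u$-line, hence contractible.

### Step 2. Fundamental group and homology

The submanifold $E$ has real codimension two. So $X$ is connected and $\pi_1(U)\to\pi_1(X)$ is onto. The group $\pi_1(U)=\pi_1(\mathbb C\setminus Z)$ is generated by loops around the points of $Z$. Each such loop dies in $X$, because the submersion $x$ has a section over a small disc around that point. Thus **$X$ is simply connected**.

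The Thom isomorphism gives $H_*(X,U)\cong H_{*-2}(E)$. Since $H_2(U)=H_3(U)=0$, the sequence of the pair $(X,U)$ yields an isomorphism and an exact sequence

$$H_3(X)\xrightarrow{\ \cong\ }H_1(E)=\bigoplus_{j=1}^nH_1(\Gamma),\qquad 0\to H_2(X)\to H_0(E)\to H_1(U).\tag{4}$$

The maps out of $H_*(X)$ are given by transverse intersection with $E$. The last map sends a component of $E$ to the loop around its $x$-value, so its kernel has basis $[B_l]-[A_l]$, $1\le l\le r$. Therefore **$H_2(X)$ is free, with a basis $e_1,\dots,e_r$ satisfying $e_l\cdot B_{l'}=\delta_{ll'}$**.

### Step 3. The Chern class

The regular level sets $S\subset\mathbb C^3$ and $X\subset L\times\mathbb C$ have trivial complex normal bundles. The tangent bundle of the total space of $L$ is isomorphic to the pullback of $TS\oplus L$. Hence $c_1(X)$ is the pullback of $c_1(L)$.

The section $\tau$, pulled back to $X$, is nonzero outside $\bigcup_l B_l$. Near $B_l$ we have $\sigma\ne0$ and, by (1),

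$$\tau=(q(x)/z)^m\,\sigma.$$

Since $q$ has simple zeros and $x$ is a submersion, $\tau$ vanishes to order $m$ along each $B_l$. Consequently

$$c_1(X)(e_l)=m\qquad(1\le l\le r).\tag{5}$$

### Step 4. The intersection form

**Claim.** *The group $H_3(X)$ is free, and in a suitable basis its intersection form is*

$$\bigoplus_{j=1}^n\begin{pmatrix}0&k_j\\-k_j&0\end{pmatrix}.\tag{6}$$

*Proof.* Fix $j$ and write $k=k_j$. Near $j$, the polynomial $p$ is the $k$-th power of a holomorphic coordinate $t$. After rescaling $t$ and $y$ by constants, the part of $X$ over a small disc around $j$ becomes

$$\{(t,y,z,w): t^ky+z^2=w^3-w,\ |t|<1\}.$$

We take these discs disjoint for different $j$. Consider

$$\Sigma=\{(t,s,a)\in\mathbb C\times\mathbb R\times\mathbb R:\ |t|^{2k}+s^2=a-a^3,\ a\geq 0\}.$$

This is a compact component of a regular level set in $\mathbb R^4$, so it is a closed orientable 3-manifold. On it, $|t|<1$. Embed it in $X$ in two ways:

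$$\Sigma_j^+:\ (t,y,z,w)=(t,\ \bar t^{\,k},\ s,\ -a),$$

$$\Sigma_j^-:\ (t,y,z,w)=(t,\ -\bar t^{\,k},\ is,\ a).$$

*These cycles form a basis.* Along $t=0$, the tangent space of $\Sigma$ contains the $t$-plane. So $\Sigma_j^\pm$ meet $E_j=\{t=0\}$ transversely, in the circles

$$\gamma^+=\{(z,w)=(s,-a)\},\qquad\gamma^-=\{(z,w)=(is,a)\}$$

of $\Gamma\times\{0\}$, where $s^2=a-a^3$ and $a\ge0$. These circles meet only at $z=w=0$. There $z$ is a coordinate on $\Gamma$, and the circles are its real and imaginary axes. Two circles that cross exactly once form a basis of the first homology of a once-punctured torus. By (4), the $2n$ cycles $\Sigma_j^\pm$ form a basis of $H_3(X)$.

*Their intersection numbers.* Cycles with different $j$ are disjoint. Self-intersections vanish, because the intersection form on $H_3$ is skew-symmetric.

We have $w\le0$ on $\Sigma_j^+$ and $w\ge0$ on $\Sigma_j^-$, so these two cycles meet only at $t=y=z=w=0$. Near that point $(t,y,z)$ are coordinates on $X$, and

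$$\Sigma_j^+=\{y=\bar t^{\,k},\ z\in\mathbb R\},\qquad \Sigma_j^-=\{y=-\bar t^{\,k},\ z\in i\mathbb R\}.$$

Perturb $\Sigma_j^-$ near this point to $\{y=2\varepsilon-\bar t^{\,k},\ z\in i\mathbb R\}$, with $\varepsilon>0$ small. The intersection then consists of the $k$ points with $z=0$ and $\bar t^{\,k}=\varepsilon$. They are transverse and all have the same sign, since $t\mapsto\bar t^{\,k}$ is an orientation-reversing local diffeomorphism at each of them. So $\Sigma_j^+\cdot\Sigma_j^-=k$ for suitable orientations. ∎

## 3. Proof of Theorem 2

We use the Andreotti–Frankel theorem in the form proved in [M1, Theorems 6.6 and 7.2]. For a complex submanifold that is closed in affine space, the squared distance from a generic point is a proper Morse function whose indices are at most the complex dimension.

Let $\rho$ be such a function on $X$. Its critical set is real algebraic and discrete, hence finite (see [M2, §2]). Choose $R$ larger than all critical values, and put

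$$W=\{\rho\le R\},\qquad N=\partial W.$$

**The contact structure.** Let $J$ be the complex structure of $X$, and let $\alpha=-d\rho\circ J$. The kernel of $\alpha|_{TN}$ is the complex subbundle $\xi=TN\cap J(TN)$. The form $d\alpha$ is the restriction of four times the standard symplectic form of $\mathbb C^6$, so

$$d\alpha(V,JV)=4|V|^2.$$

Thus $d\alpha$ is nondegenerate on $\xi$, which means that $\xi$ is a contact structure. The complex structure $J|_\xi$ is compatible with $d\alpha$. Since $TX|_N=\xi\oplus\mathbb C\cdot\nabla\rho$, we have $c_1(\xi)=c_1(X)|_N$.

**The topology of $N$.** There are no critical values above $R$, so $W$ is a deformation retract of $X$. The critical points of $-\rho$ have index at least $3$. Hence, up to homotopy, $W$ is obtained from $N$ by attaching cells of dimension at least $3$. It follows that $N$ is connected, that $\pi_1(N)\cong\pi_1(W)=1$, and that $H_2(W,N)=0$. We obtain the exact sequence

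$$H_3(W)\to H_3(W,N)\to H_2(N)\to H_2(W)\to0.$$

Since $H_2(W)$ is free, Lefschetz duality and universal coefficients give

$$H_3(W,N)\cong H^3(W)\cong\operatorname{Hom}(H_3(W),\mathbb Z).$$

Under this identification the first map in the sequence is the intersection form. By (6), the sequence becomes

$$0\to\bigoplus_{j=1}^n(\mathbb Z/k_j)^2\to H_2(N)\to\mathbb Z^r\to0.$$

Split it by lifting $e_1,\dots,e_r$. By (5), $c_1(\xi)$ takes the value $m$ on each lift. ∎

## 4. Proof of Theorem 1

We use three classical topological facts about closed, oriented, simply connected 5-manifolds. Write $b$ for the linking form, a nonsingular skew-symmetric $\mathbb Q/\mathbb Z$-valued form on the torsion subgroup of $H_2$. Regard $w_2$ as a homomorphism $H_2\to\mathbb Z/2$.

**(A)** (Barden [Ba, Theorem 2.2].) *Every isomorphism $H_2(M)\to H_2(N)$ that preserves $b$ and $w_2$ is induced by an orientation-preserving diffeomorphism.*

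**(B)** (Wall [Wa, Propositions 1 and 2].) *If $g\in H_2(M)$ is a torsion class with $w_2(g)=0$, then $b(g,g)=0$.*

**(C)** ([G2, §8.1].) *Two almost contact structures on $M$ that induce the given orientation and have the same $c_1$ are homotopic.*

Fact (C) is elementary obstruction theory. The structures are sections of a bundle with fibre $SO(5)/U(2)\cong\mathbb{CP}^3$, whose only nonzero homotopy group in degrees at most $5$ is $\pi_2=\mathbb Z$. So the only obstruction to a homotopy lies in $H^2(M)$, which is torsion-free. Twice this obstruction is, up to sign, the difference of the Chern classes.

Now let $\eta$ be an almost contact structure on a closed simply connected 5-manifold $M$, and orient $M$ by $\eta$. Write $H_2(M)=F\oplus T$, with $F$ free of rank $r$ and $T$ finite.

**The torsion part.** The homomorphism $c_1(\eta)$ vanishes on $T$, and hence so does $w_2$. By (B), $b$ is alternating. In a nonzero primary component of $T$, choose $g$ of maximal order $k$. By nonsingularity there is an $h$ in the same component with $b(g,h)=1/k$. Then $g$ and $h$ span a copy of $(\mathbb Z/k)^2$ on which $b$ is nonsingular, so this subgroup splits off orthogonally. By induction,

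$$(T,b)\cong\bigoplus_{j=1}^n\left((\mathbb Z/k_j)^2,\ \begin{pmatrix}0&1/k_j\\-1/k_j&0\end{pmatrix}\right)\tag{7}$$

for some prime powers $k_j$. In particular, the linking form of a closed simply connected almost contact 5-manifold is determined up to isometry by the group $T$.

**The free part.** By the Euclidean algorithm, $F$ has a basis $f_1,\dots,f_r$ on which $c_1(\eta)$ takes the values $m,0,\dots,0$, with $m\ge0$. (If $r=0$, put $m=0$.) Replace $f_l$ by $f_l+f_1$ for each $l\ge2$. Then $c_1(\eta)(f_l)=m$ for all $l$.

**Conclusion.** Let $(N,\xi)$ be given by Theorem 2 for these values of $r,m,k_1,\dots,k_n$, and orient $N$ by $\xi$. The torsion subgroups of $H_2(M)$ and $H_2(N)$ are isomorphic. By (7), applied to both manifolds, they are isometric.

Extend an isometry to an isomorphism $H_2(M)\to H_2(N)$ by sending $f_l$ to the $l$-th standard generator of $\mathbb Z^r$. This isomorphism preserves $b$ and $c_1$, and therefore also $w_2$. By (A), it is induced by an orientation-preserving diffeomorphism $\varphi\colon M\to N$.

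The contact structure $\varphi^*\xi$ induces the same orientation as $\eta$ and has the same first Chern class. By (C), it is homotopic to $\eta$. ∎

**Example.** For $r=0$, the variables $u$ and $v$ can be eliminated, and $X$ is the hypersurface (3) in $\mathbb C^4$. In particular, for every $k\ge 2$, Barden's spin manifold $M_k$ with $H_2(M_k)\cong(\mathbb Z/k)^2$ is the link at infinity of

$$x^ky+z^2=w^3-w.$$
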